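\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\pp}{\partial}
\newcommand{\nn}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\mm}{\mathfrak m}
\newcommand{\CC}{\mathscr C}
\newcommand{\BB}{\mathscr B}
\newcommand{\Sy}{\mathscr S}
\newcommand{\HH}{\mathcal H}
\newcommand{\JJ}{\mathcal J}
\newcommand{\MM}{\mathcal M}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Fractional standing waves on submanifolds]{Standing waves concentrating on submanifolds for the fractional nonlinear Schr\"odinger equation}
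\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem
$$\ve^{2s}(-\Delta)^su+V(x)u-u^p=0,\quad u>0,\quad u\in H^{2s}(\R^N),$$
with $0<s<1$. Let $K$ be a compact submanifold of any codimension $1\le n\le N-1$, and let $p>1$ be subcritical in dimension $n$. If $K$ is a nondegenerate critical point of $\int_KV^\theta$, $\theta=\frac{p+1}{p-1}-\frac n{2s}$, we find solutions that concentrate along all of $K$. They exist for all small $\ve$ outside a set whose measure in $(0,\tau)$ is smaller than any power of $\tau$. This proves the fractional form of the Ambrosetti--Malchiodi--Ni conjecture and settles a question raised by D\'avila, del Pino and Wei, who treated concentration at points. Stationarity of $K$ is also shown to be necessary. For orbits of a symmetry group, a degree condition suffices and no $\ve$ is excluded.
\end{abstract}

\maketitle

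\section{Introduction and main results}

Standing waves $\psi=e^{i\omega t}u(x)$, $u>0$, of the fractional Schr\"odinger equation
$$i\psi_t=\ve^{2s}(-\Delta)^s\psi+(V(x)-\omega)\psi-|\psi|^{p-1}\psi,\qquad 0<s<1,$$
correspond to solutions of
\be\label{eq}
\ve^{2s}(-\Delta)^su+V(x)u-u^p=0,\quad u>0,\quad u\in H^{2s}(\R^N).
\ee
For small $\ve$, D\'avila, del Pino and Wei \cite{ddw} constructed solutions with finitely many spikes, located near critical points of $V$ of nonzero degree. They suggested that concentration should also occur on sets of higher dimension. Later work gives necessary conditions for spikes \cite{fmv}, more general nonlinearities \cite{cg}, and the Morse index and local uniqueness of multiple spikes \cite{dfgx}. As far as we know, no solution of \eqref{eq} concentrating on a submanifold of positive dimension had been found. We construct such solutions in every dimension and codimension.

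Let $K\subset\R^N$ be a smooth compact embedded submanifold without boundary, of dimension $1\le d\le N-1$. It need not be connected or orientable. We put $n=N-d$ and assume throughout that
\be\label{hypV}
V\in L^\infty(\R^N),\quad m:=\inf V>0,\quad V\in C^\infty(\Omega)\ \text{ for an open set }\Omega\supset K,
\ee
\be\label{hypp}
1<p<\frac{n+2s}{n-2s}\ \text{ if }n>2s,\qquad 1<p<\infty\ \text{ if }n\le 2s .
\ee
This range contains exponents that are supercritical in $\R^N$. It is exactly the range in which
$$(-\Delta)^sw+w-w^p=0\quad\text{in }\R^n$$
has a ground state. By Frank, Lenzmann and Silvestre \cite[Proposition 3.1, Theorem 3]{fls}, see also \cite{fl}, the radial ground state $w$ is smooth and satisfies
\be\label{gs}
w\asymp(1+|z|)^{-n-2s},\qquad \ker_{L^2}\big((-\Delta)^s+1-pw^{p-1}\big)={\rm span}\{\pp_1w,\dots,\pp_nw\}.
\ee
The function $w_\la(z)=\la^{\frac1{p-1}}w(\la^{\frac1{2s}}z)$ solves $(-\Delta)^sw_\la+\la w_\la=w_\la^p$, and its energy is
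\be\label{energy}
\int_{\R^n}\Big(\frac12w_\la(-\Delta)^sw_\la+\frac\la2w_\la^2-\frac{w_\la^{p+1}}{p+1}\Big)=c_*\la^\theta,\qquad\theta=\frac{p+1}{p-1}-\frac n{2s}>0,
\ee
with $c_*>0$. We say that solutions $u_\ve$ of \eqref{eq} \emph{form a layer along} submanifolds $K_\ve$ if, with $r=\dist(x,K_\ve)$ and uniformly in $\R^N$ as $\ve\to0$,
\be\label{layer}
u_\ve(x)=w_{V(x)}(r/\ve)+o(1),\qquad u_\ve(x)\asymp(1+r/\ve)^{-n-2s}(1+r)^{-d}.
\ee

By \eqref{energy}, the position of a layer should be governed by the weighted area $\mathcal A(\Sigma)=\int_\Sigma V^\theta$. Its first variation along a vector field $Y$ is
\be\label{firstvar}
\int_\Sigma\big(V^\theta\dv_\Sigma Y+Y\cdot\nn V^\theta\big)=\int_\Sigma\HH_\Sigma\cdot Y,\qquad\HH_\Sigma=\nn^\perp V^\theta-V^\theta\vec H,
\ee
where $\vec H$ is the mean curvature vector. For a small normal field $\Phi$ we write $\Sigma_\Phi=\{y+\Phi(y):y\in\Sigma\}$. The Jacobi operator
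$$\JJ_\Sigma\Phi(y)=\Big(\frac d{d\tau}\Big|_{\tau=0}\HH_{\Sigma_{\tau\Phi}}(y+\tau\Phi(y))\Big)^\perp$$
is elliptic of index zero, with principal part $-V^\theta\Delta^\perp_\Sigma$. We call $K$ \emph{stationary} if $\HH_K=0$, and \emph{nondegenerate} if $\ker\JJ_K=\{0\}$.

\begin{teo}\label{teo1}
Let $K$ be stationary and nondegenerate. There is a set $\mathcal R\subset(0,1)$ with
$$|\mathcal R\cap(0,\tau)|\le C_M\tau^M\quad\text{for all }M\ge1,\ 0<\tau<1,$$
such that, for all small $\ve\notin\mathcal R$, Problem \eqref{eq} has solutions $u_\ve$ forming a layer along submanifolds $K_{\Phi_\ve}$. Moreover, for some $\gamma>0$, the term $o(1)$ in \eqref{layer} and every $C^k$ norm of $\Phi_\ve$ are $O(\ve^\gamma)$.
\end{teo}

For $d=0$, the functional $\mathcal A$ is the function $\sum_iV(\xi_i)^\theta$ of \cite{ddw}, and the condition on $K$ is that of \cite[Corollary 1.1]{ddw}. For $s=1$, concentration on $K$ along a sequence $\ve_j\to0$ was conjectured by Ambrosetti, Malchiodi and Ni \cite{amn}. It was proved by del Pino, Kowalczyk and Wei \cite{dkw} for plane curves, by Wang, Wei and Yang \cite{wwy} for hypersurfaces, and by Mahmoudi, Subiabre S\'anchez and Yao \cite{msy} in general. All these results exclude resonant values of $\ve$. Notice that the condition on $K$ is local for every $s\in(0,1)$.

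\begin{corollary}\label{coro1}
For every $K$, $s$ and $p$ as above, there is a smooth positive potential, equal to $1$ outside a given neighborhood of $K$, for which the conclusion of Theorem \ref{teo1} holds.
\end{corollary}

The next result extends the degree criterion of \cite[Theorem 1]{ddw} from points to orbits. Let $\Gamma$ be a closed subgroup of $O(N)$ that leaves $V$ invariant, and let $K$ be a finite union of $d$-dimensional orbits. The space $\mathcal N$ of $\Gamma$-invariant normal fields on $K$ has finite dimension. On a small neighborhood $\mathcal N_0$ of $0$ in $\mathcal N$ we define $\varphi(\Phi)=\mathcal A(K_\Phi)$.

\begin{teo}\label{teo2}
In this situation, let $\Lambda\Subset\mathcal N_0$ be open, with $\deg(\nn\varphi,\Lambda,0)\ne0$. Then, for all small $\ve$, Problem \eqref{eq} has $\Gamma$-invariant solutions forming a layer along $K_{\Phi_\ve}$, where $\Phi_\ve\in\Lambda$ and $\nn\varphi(\Phi_\ve)\to0$.
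\end{teo}

\begin{corollary}\label{coro2}
Let $V$ be radial and $n=1$. Let $0<R_1<\dots<R_k$ be strict local extrema of $R^{N-1}V(R)^\theta$, near which $V$ is smooth. Then, for all small $\ve$, there are radial solutions forming a layer along $k$ spheres whose radii tend to $R_1,\dots,R_k$.
\end{corollary}

For $s=1$ and $k=1$ this is due to Ambrosetti, Malchiodi and Ni \cite{amn}. Finally, stationarity cannot be dispensed with.

\begin{teo}\label{teo3}
If, along a sequence $\ve\to0$, there are solutions forming a layer along $K_{\Phi_\ve}$ with $\Phi_\ve\to0$ in $C^\infty$, then $K$ is stationary.
\end{teo}

The counterpart of this statement for spikes is in \cite{fmv}.

\begin{remark}
Without symmetry, we do not know whether $\mathcal R$ can be taken empty, or whether nondegeneracy can be replaced by a degree condition. To our knowledge both questions are open for $s=1$ as well.
\end{remark}

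The outline of the proof of Theorem \ref{teo1} comes from Malchiodi and Montenegro \cite{malm} and Mahmoudi and Malchiodi \cite{mm}. One finds approximate solutions of arbitrarily high order, and avoids resonances by following the small eigenvalues as $\ve$ varies. Exceptional sets that are thin to infinite order appear in \cite{mmp,pps}. In \cite{malm,mm,msy} the approximations are expansions in powers of $\ve$, made possible by the exponential decay of the profile. Here the term of order $k$ would involve $|z|^kw$, which is not integrable for $k=2$ and is unbounded for large $k$.

We use no such expansion. We iterate in a class of functions that is stable under differentiation tangent to $K$, in the spirit of conormal distributions \cite[\S18.2]{hor}, and gain a small power of $\ve$ at each step (Sections 3 and 4). The reduced equation is identified from the first variation of the energy alone (Section 5). We carry this out for submanifolds that oscillate on any length scale $\ve\ll\ell\le1$. Differentiating the resulting families shows that eigenfunctions with very small eigenvalue have no low tangential frequencies. A virial identity then shows that these eigenvalues increase with $\ve$ (Section 6).

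\section{Generalities}

We write $P=\ve^{2s}(-\Delta)^s$ and
$$E(u)=Pu+Vu-u^p,\qquad L_u=P+V-pu^{p-1}.$$
For two points $x,\bar x$ we put $f=f(x)$, $\bar f=f(\bar x)$ and $e=(x-\bar x)/|x-\bar x|$. Given a bounded function $\mm(x,\bar x)$, let
$$P_\mm f=c_{N,s}\,\ve^{2s}\,{\rm p.v.}\!\int\frac{\mm\,(f-\bar f)}{|x-\bar x|^{N+2s}}\,d\bar x,\qquad Q_\mm(f)=\frac{c_{N,s}}2\,\ve^{2s}\iint\frac{\mm\,(f-\bar f)^2}{|x-\bar x|^{N+2s}} .$$
The constant is chosen so that $P_1=P$. Thus $Q(f):=Q_1(f)=\int fPf$.

We need two standard identities. If $Y$ is a smooth compactly supported vector field and $f\in H^{2s}$ is $C^1$ near its support, then
\be\label{virial}
2\int Pf\;Y\cdot\nn f=-Q_{\mm_Y}(f),\qquad\mm_Y=\dv Y+\overline{\dv Y}-(N+2s)\frac{e\cdot(Y-\bar Y)}{|x-\bar x|}.
\ee
For smooth $f$, compose $f$ with the flow of $Y$, change variables in $Q$ and differentiate. The general case follows by mollification. Next, suppose $\sum\chi_j^2=1$ and $\sum|\nn\chi_j|^2\le C\delta^{-2}$. From $\sum(\chi_jf-\bar\chi_j\bar f)^2-(f-\bar f)^2=f\bar f\sum(\chi_j-\bar\chi_j)^2$ we get the localization formula
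\be\label{ims}
\Big|Q_\mm(f)-\sum_jQ_\mm(\chi_jf)\Big|\le C\|\mm\|_\infty(\ve/\delta)^{2s}\|f\|_2^2 .
\ee

Let $\Sigma$ be a submanifold $C^1$-close to $K$, and let $r=\dist(\cdot,\Sigma)$. With $\kappa(x)=(1+|x|)^{-N-2s}$ we define
$$\rho(x)=\ve^{-d}\int_\Sigma\kappa\Big(\frac{x-y}\ve\Big)dy\ \asymp\ (1+r/\ve)^{-n-2s}(1+r)^{-d},\qquad\|f\|_*=\|\rho^{-1}f\|_\infty .$$
Then $\int\rho\le C\ve^n$, and $\kappa*\kappa\le C\kappa$ gives
\be\label{conv}
\int_{\R^N}\kappa(\xi)\rho(x+\ve\xi)\,d\xi\le C\rho(x).
\ee
For a constant $\la>0$, the operator $T_\la=(P+\la)^{-1}$ is convolution with $\ve^{-N}k(x/\ve)$. The kernel $k$ is positive, radially decreasing and integrable, and $k\asymp\kappa$ for $|x|\ge1$; see \cite[Appendix C]{fls} and \cite[Section 2]{ddw}. We set $T=(P+V)^{-1}$. The Neumann series around $T_{\sup V}$ shows that
\be\label{comp}
T_{\sup V}f\le Tf\le T_mf\quad\text{for }f\ge0 .
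\ee

\begin{lemma}\label{basic}
{\rm(i)} $T$ is bounded, uniformly in $\ve$, for the norms $\|\cdot\|_\infty$ and $\|\cdot\|_*$.

{\rm(ii)} Let $|q|\le C\rho^{p-1}$, and let $\phi\in L^2$ or $\phi\in L^\infty$ solve $(P+V-q)\phi=g$. Then
$$\|\phi\|_\infty\le C(\ve^{-N/2}\|\phi\|_2+\|g\|_*),\qquad\|\phi\|_*\le C(\|\phi\|_\infty+\|g\|_*).$$

{\rm(iii)} Let $\|\phi\|_*\le C$ and $P\phi+q\phi=g$. Assume that $(\ve\pp)^\alpha q=O(1)$ and $(\ve\pp)^\alpha g=O(\rho)$ in $B_{2\ve}(x)$ for $|\alpha|\le j$. Then $\phi(x+\ve\,\cdot)/\rho(x)$ is bounded in $C^{j,\beta}(B_1)$ for some $\beta>0$. For $j=1$ the same holds for nonnegative solutions of $P\phi+q\phi=\phi^p+g$.
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{conv} and \eqref{comp}. In (ii) we have $|\phi|\le T_m(|q\phi|+|g|)$. We iterate this $j$ times, with $4sj>N$. Since $T_m^j:L^2\to L^\infty$ has norm $O(\ve^{-N/2})$, the first bound follows. For any $\eta>0$ we have $|q|\le\eta+C_\eta\rho$, hence
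$$|\phi|\le\eta\,T_m|\phi|+C_\eta(\|\phi\|_\infty+\|g\|_*)\rho .$$
Iterating this inequality with $\eta$ small gives the second bound.

For (iii) we use \cite[Corollaries 2.4 and 2.5]{rs}. If $(-\Delta)^sv=f$ in $B_2$, then
\begin{align*}
\|v\|_{C^\beta(B_{1/2})}&\le C(\|\kappa v\|_1+\|v\|_{L^\infty(B_2)}+\|f\|_{L^\infty(B_2)})&&(0<\beta<2s),\\
\|v\|_{C^{\beta+2s}(B_{1/2})}&\le C(\|\kappa v\|_1+\|v\|_{C^\beta(B_2)}+\|f\|_{C^\beta(B_2)})&&(\beta,\ \beta+2s\notin\mathbb N).
\end{align*}
We apply these finitely many times, on shrinking balls, to $v=\phi(x+\ve\,\cdot)/\rho(x)$. Here $\|\kappa v\|_1\le C$ by \eqref{conv}. When $j=1$ only exponents $\beta<1$ are needed on the right, and for them $\|\phi^p\|_{C^\beta}\le C\|\phi\|_{C^\beta}$.
\end{proof}

The lemma holds equally in $\R^n$, with $\ve=1$, $V=1$ and $\rho=(1+|z|)^{-n-2s}$. Let $\Sy$ be the Fr\'echet space of functions on $\R^n$ with $|\pp^\alpha g|\le C_\alpha(1+|z|)^{-n-2s-|\alpha|}$ for all $\alpha$. Put $L^\la=(-\Delta)^s+\la-pw_\la^{p-1}$.

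\begin{lemma}\label{model}
We have $w\in\Sy$. For $f\in\Sy$ there are unique $g\in\Sy$ and $c\in\R^n$ with
$$L^\la g=f+c\cdot\nn w_\la,\qquad\int g\,\nn w_\la=0 .$$
The map $f\mapsto(g,c)$ is continuous, commutes with $O(n)$, and is smooth in $\la$.
\end{lemma}

\begin{proof}
By scaling we take $\la=1$. Let $X$ stand for any of the fields $\pp_i$, $z_i\pp_j-z_j\pp_i$, $z\cdot\nn$, and $X^k$ for any product of $k$ of them. Then $g\in\Sy$ if and only if $X^kg=O(\rho)$ for all $k$. These fields commute with $(-\Delta)^s$, except that $[(-\Delta)^s,z\cdot\nn]=2s(-\Delta)^s$. We use the following step:
$$\text{if }\psi,\ L^1\psi,\ \nn L^1\psi\text{ and }L^1X\psi\text{ are }O(\rho),\text{ then }X\psi=O(\rho).$$
To justify it, note first that $\nn w=O(\rho)$ by Lemma \ref{basic}(iii), so that $w^{p-1}$ is Lipschitz by \eqref{gs}. The same lemma gives $\nn\psi=O(\rho)$. Hence $X\psi$ is bounded, and Lemma \ref{basic}(ii) applies.

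For $k\ge1$, $L^1X^kw$ is a combination of terms $X^{k_1}w$ and $w^{p-j}X^{k_1}w\cdots X^{k_j}w$ with $j\ge0$ and all $k_i<k$. Since $w\asymp\rho$, induction gives $w\in\Sy$.

By \eqref{gs} and the Fredholm alternative there is a unique solution $(g,c)$ with $g\in H^{2s}$, and $g=O(\rho)$ by Lemma \ref{basic}(ii). Now $L^1X^kg$ is a combination of terms $X^if$, $X^jg$ and $(X^iw^{p-1})X^jg$ with $j<k$. The same induction gives $g\in\Sy$. Continuity follows from the closed graph theorem.
\end{proof}

\section{The ansatz and its function spaces}

We work with layers of width $\ve$ along submanifolds that may bend on a length $\ell\in(0,1]$, where
$$h=\ve/\ell$$
is small. Everything may depend on an auxiliary parameter $t\in[-1,1]^2$. All statements concern families of such objects, and bounds are uniform over the family once $h$ is small enough. The letter $a$ denotes a positive exponent that may decrease from one occurrence to the next. It depends only on $N,d,s,p$ and on exponents in the hypotheses. It never depends on a number of derivatives or of iterations.

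A function of $(x,t)$ is \emph{slow} if all its derivatives $(\ell\pp_x)^\alpha\pp_t^\beta$ are bounded. Fix a closed tubular neighborhood $\Omega_0\subset\Omega$ of $K$ and a small $\delta_0>0$. A \emph{configuration} consists of $\ell$, of $\ve=\ve_0\exp(\nu t_1)$ with $\nu\in\{0,1\}$, and of $\Sigma=F_t(K)$. Here $F_t$ is a diffeomorphism of $\R^N$, equal to the identity outside $\Omega_0$, such that $\nn F$ and $\ell^{-1}\pp_tF$ are slow and
$$|F_t-{\rm id}|+|\nn F_t-I|+\ell|\nn^2F_t|\le\delta_0 .$$
There is a fixed $r_0>0$ such that the tube $\{r<4r_0\ell\}$ lies in $\Omega_0$ and has a smooth nearest point projection $\pi$. After dilation by $\ell^{-1}$, the local Fermi charts of this tube have bounded derivatives of all orders, in space and in $t$. We write its points as
$$x=y+\ve z,\qquad y\in\Sigma,\quad z\in(T_y\Sigma)^\perp\simeq\R^n .$$
We denote by $\BB$ the class of functions or fields $c$ on $\Sigma$ with $c\circ\pi$ slow. For instance $\ell\HH_\Sigma\in\BB$. We also fix a smooth cut-off $0\le\chi\le1$, with $\chi=1$ on $[0,r_0]$ and $\chi=0$ on $[2r_0,\infty)$.

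Let $X$ denote slow vector fields supported in a compact subset of $\Omega$. A \emph{short derivative} is an operator $\ve X\cdot\nn$. A \emph{long derivative} is an operator $\mathbf v\cdot\pp_t+\ell X\cdot\nn$, with $\mathbf v\in\R^2$ bounded, that is tangent to $\{(x,t):x\in F_t(K)\}$. We write $f\in\CC^k$ if
$$|D_1\cdots D_jf|\le C\rho$$
for each product of at most $k$ long derivatives and any number of short ones, and we set $\CC=\bigcap_k\CC^k$. The commutator of a long and a short derivative is short. Hence $f\in\CC^{k+1}$ if and only if $f\in\CC^0$ and $Df\in\CC^k$ for all long $D$.

In the tube, the long derivatives are generated by $\ell\pp_y$, $\pp_t$ and $z_i\pp_{z_j}$, and the short ones add $\pp_z$. So $f\in\CC$ means that
\be\label{symb}
|(\ell\pp_y)^\alpha\pp_t^\beta\pp_z^\iota f|\le C(1+|z|)^{-n-2s-|\iota|}
\ee
for $r\le3r_0\ell$, and that $(\ell\pp_x)^\alpha\pp_t^\beta f=O(\rho)$ for $r\ge r_0\ell$. If $\alpha\ne0$, the last bound is required only on compact subsets of $\Omega$. For a configuration independent of $t$, we may replace $\ell$ by any $\ell'\le\ell$, and the corresponding classes satisfy $\CC_\ell\subset\CC_{\ell'}$. Multiplication by $V$ preserves each $\CC^k$. If $u\in\CC$ and $u\ge C^{-1}\rho$, then $D_1\cdots D_j(u^\beta)=O(\rho^\beta)$ for all real $\beta$.

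\begin{lemma}\label{interp}
Let $f\in\CC$ and $0<\beta'<\beta$. If $f=O(h^\beta\rho)$, then $f\in h^{\beta'}\CC$. If $f=O(h^\beta)$, then $D_1\cdots D_jf=O(h^{\beta'})$. Likewise, $c\in\BB$ and $c=O(h^\beta)$ imply $c\in h^{\beta'}\BB$.
\end{lemma}

\begin{proof}
Cover the tube by boxes whose sides are small multiples of $\ell$ in $y$, of $1+|z|$ in $z$, and of $1$ in $t$. Off the tube use boxes of size $\ell$ in $x$, or only the variable $t$ where no $x$-derivative is taken. On each box $\rho$ is comparable to a constant. Rescale the box to unit size and apply $\|v\|_{C^j}\le C\|v\|_{C^0}^{1-j/k}\|v\|_{C^k}^{j/k}$ with $k$ large.
\end{proof}

A \emph{symbol} is a function $g(y,z,t)$ on the normal bundle that satisfies \eqref{symb} for all $z$. We define
$$[g](y+\ve z)=\chi(h|z|)\,g(y,z),\qquad f^\flat(y,z)=\chi(h|z|)\,f(y+\ve z).$$
If $g$ is a symbol then $[g]\in\CC$. If $f\in\CC$ then $f^\flat$ is a symbol and $f-[f^\flat]=O(h)$. Since $\pi(y+\ve\xi)=y+\ve\xi^\top+O(\ve h|\xi|^2)$, every symbol satisfies
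\be\label{flat}
[g](y+\ve\xi)=g(y,\xi^\perp)+O(hR^2)\qquad\text{for }y\in\Sigma,\ |\xi|\le3R,\ 1\le R\le h^{-1/4}.
\ee

\begin{lemma}\label{mapping}
$T$ maps $\CC$ into $\CC$. For every symbol $g$ we have $P[g]\in\CC$ and
\be\label{inner}
P[g]=[(-\Delta_z)^sg]+O(h^a).
\ee
\end{lemma}

\begin{proof}
Consider coefficients $\mm=\mm(x,\bar x,e,t)$ that are smooth and even in $e$ and, together with their $e$-derivatives, slow in $(x,\bar x,t)$. Call $\mm$ \emph{localized} if the kernel of $P_\mm$ vanishes when both $x$ and $\bar x$ lie outside some compact subset of $\Omega$. Let $f\in\CC^0$, and assume that $\mm$ is localized or that $f$ has compact support in $\Omega$. We claim that
\be\label{Pm}
|P_\mm f|\le C\rho .
\ee
For $|x-\bar x|>\ve$ we use \eqref{conv}. For $|x-\bar x|<\ve$ we write $\mm=\mm(x,x,e,t)+O(|x-\bar x|/\ell)$ and expand $f$ to second order. The leading term is odd in $e$ and integrates to zero. This proves \eqref{Pm}.

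Let $D=\mathbf v\cdot\pp_t+Y\cdot\nn$ be long or short. We have $Y-\bar Y=B(x,\bar x)(x-\bar x)$ with a slow matrix $B$. Integrating by parts in $\bar x$, we find
\be\label{comm}
DP_\mm=P_\mm D+2s\nu\mathbf v_1P_\mm+P_{\mm'},
\ee
$$\mm'=(\mathbf v\cdot\pp_t+Y\cdot\nn_x+\bar Y\cdot\nn_{\bar x})\mm+\big(\overline{\dv Y}-(N+2s)\,e\cdot Be\big)\mm .$$
To justify this, cut off the kernel smoothly at $|x-\bar x|\sim\delta$. The derivative of the cut-off is even in $e$ to leading order, so it contributes $O(\delta^{2-2s})$. The derivative of $e$ is $Be-(e\cdot Be)e$, which is odd in $e$. Hence $\mm'$ is a coefficient of the same kind. It is localized if $\mm$ is localized or $\mm=1$. By \eqref{Pm} and \eqref{comm}, we conclude that $P_\mm f\in\CC^k$ for $f\in\CC^k$, under the assumption made for \eqref{Pm}. In particular $P[g]\in\CC$.

Lemma \ref{basic}(i) and (iii) give $T\CC^0\subset\CC^0$. If $\phi=Tf$ and $D$ is long, then \eqref{comm} with $\mm=1$ gives
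$$D\phi=T\big(Df-(DV)\phi-2s\nu\mathbf v_1(f-V\phi)-P_{\mm'}\phi\big).$$
By induction $T\CC^k\subset\CC^k$ for all $k$.

For \eqref{inner}, let $R=h^{-1/4}$. Where $r\ge R\ve$, both terms are $O(R^{-n-2s})$, by \eqref{Pm} and its analogue in $\R^n$. Now let $x=y+\ve z$ with $|z|\le R$. The function $v(\xi)=[g](y+\ve\xi)-g(y,\xi^\perp)$ is bounded in $C^4(\R^N)$ and is $O(hR^2)$ in $B_{3R}$. Hence $(-\Delta)^sv(z)=O((hR^2)^{1/2}+R^{-2s})$. On functions of $\xi^\perp$ alone, $(-\Delta)^s$ acts as $(-\Delta_z)^s$, and \eqref{inner} follows.
\end{proof}

From now on $w$ also denotes the symbol $w_{V(y)}(z)$. Our ansatz is
$$W=[w],\qquad U=T[w^p].$$
The function $U$ has the correct tail: $U\in\CC$, and $U\ge C^{-1}\rho$ by \eqref{comp}. Since $r\rho\le C\ve$, estimate \eqref{inner} gives $(P+V)(U-W)=O(h^a)$, hence $U-W=O(h^a)$. The error $E(U)=[w^p]-U^p$ lies in $\CC$ and is bounded by
\be\label{min}
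C\min\{h^a,\rho^p\}\le Ch^{a(1-1/p)}\rho .
\ee
With Lemma \ref{interp} we obtain
\be\label{ansatz}
U\in\CC,\qquad U\asymp\rho,\qquad U-W=O(h^a),\qquad E(U)\in h^a\CC .
\ee

\section{Solving the projected problem}

For a normal field $c\in\BB$ we put $Z(c)=[c\cdot\nn_zw]\in\CC$. We shall solve $E(u)=Z(c)$ up to any power of $h$. All constructions in this section are performed for each $t$ separately, and depend only on $\ve$, $\ell$, $\Sigma$ and the given functions. They commute with the isometries that preserve $V$ and $\Sigma$.

\begin{prop}\label{lin}
There are linear maps $G:\CC\to\CC$ and $\mathsf c:\CC\to\BB$ such that, whenever $u\in U+h^{a_0}\CC$ with $a_0>0$,
$$L_uGf-f-Z(\mathsf cf)\in h^a\CC\quad\text{for all }f\in\CC .$$
\end{prop}

\begin{proof}
By \eqref{inner} and \eqref{ansatz}, every symbol $g$ satisfies
\be\label{Linner}
L_U[g]=[L^{V(y)}g]+O(h^a).
\ee
Using Lemma \ref{model} in each fiber, we solve $L^{V(y)}g=f^\flat+c\cdot\nn_zw$. Then $g$ is a symbol and $c\in\BB$. The function $f_1=L_U[g]-f-Z(c)$ lies in $\CC$ and is $O(h^a)$. We set $Gf=[g]-Tf_1$ and $\mathsf cf=c$, so that
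$$L_UGf-f-Z(c)=pU^{p-1}Tf_1 .$$
The right side is in $\CC$ and is bounded by $C\rho^{p-1}\min\{h^a,\rho\}$. By Lemma \ref{interp} it lies in $h^a\CC$, with a smaller $a$. Finally, $L_u-L_U$ maps $\CC$ into $h^{a_0}\CC$.
\end{proof}

\begin{prop}\label{nonlin}
Let $u^0\in U+h^{a_0}\CC$ and $E(u^0)\in\eta\,\CC$, where $\eta\le h^{a_0}$. Put $c^0=0$ and
$$f^j=E(u^j)-Z(c^j),\qquad u^{j+1}=u^j-Gf^j,\qquad c^{j+1}=c^j-\mathsf cf^j .$$
Then $u^j-u^0\in\eta\,\CC$, $c^j\in\eta\,\BB$ and $f^j\in\eta h^{ja}\CC$ for every $j$.
\end{prop}

\begin{proof}
Let $a\le a_0$ be as in Proposition \ref{lin}, and assume the statement for $j$. The first two assertions then hold for $j+1$, and $u^j,u^{j+1}\ge C^{-1}\rho$. Moreover,
$$f^{j+1}=-\big(L_{u^j}Gf^j-f^j-Z(\mathsf cf^j)\big)-p(p-1)(Gf^j)^2\int_0^1(1-\tau)(u^j-\tau Gf^j)^{p-2}d\tau .$$
Both terms lie in $\eta h^{(j+1)a}\CC$.
\end{proof}

\section{The variational reduction}

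We first compute the variation of the energy under deformations of space.

\begin{lemma}\label{variation}
Let $u\in H^{2s}$ satisfy $0\le u\le C\rho$ and $|u-W|\le\eta$, where $h\le\eta\le1$. Assume that $u$ is $C^1$ in the tube, with $\ve|\nn u|\le C\rho$. Let $Y$ be a smooth field supported in a ball $B=B_{r_0\ell}(y_0)$, $y_0\in\Sigma$, with $|Y|+\ell|\nn Y|+\ell^2|\nn^2Y|\le1$. Then
$$\int E(u)\,Y\cdot\nn u=-c_*\ve^n\int_\Sigma\HH_\Sigma\cdot Y+O(\eta^a\ve^n\ell^{d-1}).$$
\end{lemma}

\begin{proof}
By \eqref{virial},
\be\label{dom}
-\int E(u)\,Y\cdot\nn u=\frac12Q_{\mm_Y}(u)+\int\Big(\frac{Vu^2}2-\frac{u^{p+1}}{p+1}\Big)\dv Y+\frac12\int u^2\,Y\cdot\nn V .
\ee
We have $|\mm_Y|\le C/\ell$, and $\mm_Y=0$ unless $x$ or $\bar x$ lies in $B$. Let $R=\eta^{-\beta}$ with $\beta>0$ small. For $x\in2B$, the integral $\ve^{2s}\int(u-\bar u)^2|x-\bar x|^{-N-2s}d\bar x$ is $O(\rho)$, and its part over $|x-\bar x|>R\ve$ is $O(R^{-2s})$. We discard from $Q_{\mm_Y}(u)$ the pairs with $|x-\bar x|>R\ve$, and then those with $r(x)>R\ve$. The error is at most
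$$C\ell^{-1}\int_{2B}\min\{R^{-2s},\rho\}\le CR^{-a}\ve^n\ell^{d-1}.$$

In what remains, $x=y+\ve z$ and $\bar x=x+\ve\xi$ with $|z|,|\xi|\le R$. There we have $dx=\ve^n(1+O(hR))\,dy\,dz$ and, using \eqref{flat},
\begin{align*}
\mm_Y&=2\dv Y(y)-(N+2s)\,e\cdot\nn Y(y)e+O(hR/\ell),\\
u-\bar u&=w(y,z)-w(y,z+\xi^\perp)+O(\eta R^2).
\end{align*}
The differences of $u$ and of $w$ are both $O(\min\{|\xi|,1\})$, so their squares differ by $O(\min\{|\xi|^2,\eta R^2\})$. Keeping only the main terms therefore costs $O(R^n(\eta R^2)^{1-s}\ve^n\ell^{d-1})$. We restore the full range of $z$ and $\xi$, at the same cost as before, and fix $\beta$ small. This gives
$$Q_{\mm_Y}(u)=\ve^n\int_\Sigma\int\big(2\dv Y(y)-(N+2s)\,e\cdot\nn Y(y)e\big)\,d\omega_y\,dy+O(\eta^a\ve^n\ell^{d-1}),$$
where $d\omega_y=\frac12c_{N,s}(w(y,z)-w(y,z+\xi^\perp))^2|\xi|^{-N-2s}d\xi\,dz$.

The mass of $\omega_y$ is $I=\int_{\R^n}w(-\Delta)^sw$. If $\xi_1$ is a tangential coordinate, integration by parts gives
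$$(N+2s)\int\xi_1^2\,|\xi|^{-N-2s-2}d\xi_1=\int|\xi|^{-N-2s}d\xi_1 .$$
By symmetry and by taking the trace, the matrix $(N+2s)\int e\otimes e\,d\omega_y$ thus acts as multiplication by $I$ on tangent vectors and by $\frac{n+2s}nI$ on normal vectors.

The local terms in \eqref{dom} are treated by the same truncation. Up to the stated error, \eqref{dom} is $\ve^n$ times the integral over $\Sigma$ of
$$\Big(\frac I2+I'\Big)\dv_\Sigma Y+\Big(\frac{n-2s}{2n}I+I'\Big)(\dv Y-\dv_\Sigma Y)+\frac12\,Y\cdot\nn V\int_{\R^n}w^2,$$
where $I'=\int_{\R^n}(\frac12Vw^2-\frac1{p+1}w^{p+1})$. The second coefficient vanishes by Pohozaev's identity, obtained by testing the equation for $w$ with $z\cdot\nn w$. The first is $c_*V^\theta$ by \eqref{energy}. Differentiating \eqref{energy} in $\la$ gives $\frac12\int w^2=c_*\theta V^{\theta-1}$. We conclude by \eqref{firstvar}.
\end{proof}

Let $\mu(y)=\frac1n\int_{\R^n}|\nn w_{V(y)}|^2$.

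\begin{lemma}\label{mult}
Let $u$ be as in Lemma \ref{variation}, with $\eta=h^{a_0}$. If $E(u)=Z(c)+O(h^2\rho)$ with $c\in\BB$, then
$$\mu c+c_*\ve\HH_\Sigma\in h^{1+a}\BB .$$
\end{lemma}

\begin{proof}
Let $Y$ be as in Lemma \ref{variation}. We have $\ve|\dv(Z(c)Y)|\le C(h+\|c\|_\infty)\rho$. So an integration by parts lets us replace $u$ by $W$ in $\int Z(c)\,Y\cdot\nn u$. Since $\ve\nn W=[\nn_zw]+O(h\rho)$, we get
$$\int Z(c)\,Y\cdot\nn u=\ve^{n-1}\Big(\int_\Sigma\mu c\cdot Y+O\big(h^a(h+\|c\|_\infty)\ell^d\big)\Big).$$
The field $v=\mu c+c_*\ve\HH_\Sigma$ lies in $\BB$, and $\ve\HH_\Sigma=O(h)$. Lemma \ref{variation} yields
$$\ell^{-d}\Big|\int_\Sigma v\cdot Y\Big|\le Ch^a(h+\|v\|_\infty).$$
After dilation by $\ell^{-1}$, this bounds $v$ locally in the dual of $C^2$, while all its $C^k$ norms are bounded. By interpolation, for every $\beta\in(0,1)$,
$$\|v\|_\infty\le C_\beta\big(h^a(h+\|v\|_\infty)\big)^{1-\beta}.$$
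If $\|v\|_\infty\ge h$, this gives $\|v\|_\infty\le Ch^{a(1-\beta)/\beta}$, which is absurd for small $\beta$. Hence $\|v\|_\infty\le Ch^{(1+a)(1-\beta)}$, and Lemma \ref{interp} applies.
\end{proof}

\begin{prop}\label{approx}
Let $K$ be stationary and nondegenerate. There is $\gamma>0$ with the following property. For every $A$ and all small $\ve$ there are normal fields $\Phi_\ve$ on $K$ and functions $u=u_\ve^A$ such that
$$\Phi\in\ve^\gamma\BB,\qquad u\in U+\ve^\gamma\CC,\qquad E(u)\in\ve^A\CC .$$
Here $\Sigma=K_{\Phi_\ve}$, $\ell=1$ and $\nu=1$, so that the bounds include derivatives in $\log\ve$.
\end{prop}

\begin{proof}
To a small normal field $\Phi$ on $K$ we associate $F={\rm id}+\chi(\dist(\cdot,K))\,\Phi\circ\pi_K$ and $\Sigma=K_\Phi$. We apply Proposition \ref{nonlin} with $u^0=U$, and stop at a fixed $j$ so large that $f^j\in\ve^{A+2}\CC$. Call the result $u[\Phi]$, $c[\Phi]$. Define normal fields on $K$ by
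$$\MM_\ve(\Phi)(y)=-\frac1{c_*\ve}\big((\mu c[\Phi])(y+\Phi(y))\big)^\perp,\qquad\MM_0(\Phi)(y)=\big(\HH_{K_\Phi}(y+\Phi(y))\big)^\perp .$$
The operator $\MM_0$ is a smooth nonlinear differential operator, with $\MM_0(0)=0$ and $\MM_0'(0)=\JJ_K$. Let $\gamma$ be the smaller of the exponents in \eqref{ansatz} and Lemma \ref{mult}.

Take families $\Phi\in\ve^\gamma\BB$ and $\Psi\in\BB$. We apply Lemma \ref{mult} to the configuration given by $\Phi_\ve+\tau\Psi_\ve$, where $\tau$ is a small multiple of $t_2$. It shows that $(\MM_\ve-\MM_0)(\Phi_\ve+\tau\Psi_\ve)$ is $O(\ve^\gamma)$, with all its derivatives in $(y,\log\ve,\tau)$. Integrating in $\tau$ from $0$ to $\ve^\beta$, we obtain
$$\MM_\ve(\Phi+\ve^\beta\Psi)-\MM_\ve(\Phi)-\ve^\beta\JJ_K\Psi\in\ve^{\beta+\gamma}\BB\qquad\text{for }\beta\ge\gamma .$$
Set $\Phi^0=0$ and $\Phi^{i+1}=\Phi^i-\JJ_K^{-1}\MM_\ve(\Phi^i)$. By induction, $\Phi^i\in\ve^\gamma\BB$ and $\MM_\ve(\Phi^i)\in\ve^{(i+1)\gamma}\BB$. The projection between the normal spaces of $K_{\Phi^i}$ and $K$ is uniformly invertible. So $c[\Phi^i]\in\ve^A\BB$ for large $i$, and we take $u=u[\Phi^i]$.
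\end{proof}

\section{Linear theory}

We fix $A\ge N+4$. Let $\Sigma=K_{\Phi_\ve}$ and $u$ be given by Proposition \ref{approx}, and write
$$L=L_u=P+q,\qquad q=V-pu^{p-1}.$$
This operator is self-adjoint with domain $H^{2s}$, and its essential spectrum lies in $[m,\infty)$. We first invert it approximately on functions whose tangential frequencies are below $\ve^{\sigma-1}$. No value of $\ve$ is excluded here.

\begin{lemma}\label{low}
Let $0<\sigma<1$ and $\ell_*=\ve^{1-\sigma}$. For $g\in\CC_{\ell_*}$ there is $\psi\in H^{2s}$ with
$$\|\psi\|_*\le C\ve^{-3},\qquad\|L\psi-g\|_*\le C\ve^{A-3}.$$
\end{lemma}

\begin{proof}
We take $\nu=0$ and indicate the length scale by a subscript. For $\ell_*\le\ell\le1$ we have $\ve\le h\le\ve^\sigma$.

\emph{Step 1.} We claim that for each normal field $b\in\BB_\ell$ there is $\psi_b$ with $\|\psi_b\|_*\le C\ve^{-2}$ and
\be\label{psib}
L\psi_b\in Z_{\ell_*}(\mu^{-1}\JJ_\Sigma b)+\ell^{-2}\ve^{\sigma a}\CC_{\ell_*}+O(\ve^{A-2}\rho).
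\ee
We work at scale $\ell$ and write $t$ for $t_2$. Put $S_t={\rm id}+\delta t\ell\,\chi(r/\ell)\,b\circ\pi$. For a fixed small $\delta$, the submanifolds $\Sigma_t=S_t(\Sigma)$ form a configuration.

At $t=0$ we have $u=T([w^p]+f)$, where $f=E(u)+u^p-[w^p]$ lies in $\CC_\ell$. Since $u-W=O(h^a)$ also at scale $\ell$, estimate \eqref{min} and Lemma \ref{interp} give $f\in h^a\CC_\ell$. Hence
$$u^0_t=U_t+T(f\circ S_t^{-1})$$
satisfies the hypotheses of Proposition \ref{nonlin}, and $u_0^0=u$. After sufficiently many iterations we get $u_t\in\CC_\ell$ and $c_t\in\BB_\ell$ with
\be\label{family}
E(u_t)-Z_\ell(c_t)\in\ve^A\CC_\ell,\qquad\mu c_t+c_*\ve\HH_{\Sigma_t}\in h^{1+a}\BB_\ell ,
\ee
the latter by Lemma \ref{mult}. Proposition \ref{nonlin}, applied at $t=0$ alone with $\eta=\ve^A$, also gives
\be\label{zero}
u_0-u\in\ve^A\CC_\ell,\qquad c_0\in\ve^A\BB_\ell .
\ee

We now differentiate \eqref{family} at $t=0$. At fixed $x$, the operator $\pp_t$ is a long derivative plus $h^{-1}$ times a short one. So it maps $\CC_\ell$ to functions of size $O(h^{-1}\rho)$. Let $\dot c$ be the normal part of $\frac d{dt}c_t(S_t(y))$ at $t=0$. Using \eqref{zero}, we find
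$$L\,\pp_tu_t\big|_{t=0}=Z_\ell(\dot c)+O(h^{-1}\ve^A\rho),\qquad\mu\dot c+c_*\delta\ve\ell\,\JJ_\Sigma b\in h^{1+a}\BB_\ell .$$
Put $\psi_b=-(c_*\delta\ve\ell)^{-1}\pp_tu_t|_{t=0}$. This gives \eqref{psib} with $Z_\ell$ in place of $Z_{\ell_*}$. Now $\ell^2\JJ_\Sigma b\in\BB_\ell$. For $c\in\BB_\ell$, the difference $Z_\ell(c)-Z_{\ell_*}(c)$ vanishes for $r\le r_0\ell_*$. It lies in $\ve^\sigma\CC_{\ell_*}$, because $\nn w$ decays one power faster than $w$. The claim follows.

\emph{Step 2.} By Proposition \ref{lin} at scale $\ell_*$,
$$LGg\in g+Z_{\ell_*}(c)+\ve^{\sigma a}\CC_{\ell_*},\qquad c\in\BB_{\ell_*}.$$
The coefficients of $\JJ_\Sigma$ converge smoothly to those of the invertible operator $\JJ_K$. So we can solve $\JJ_\Sigma b=\mu c$. For any $\beta\in(0,1)$, Schauder estimates give $\|b\|_{C^{k+2}}\le C\ell_*^{-k-\beta}$ for all $k\ge0$.

Let $\ell_i=2^{-i}$ for $0\le i\le i_*$, where $\ell_*\le\ell_{i_*}<2\ell_*$. For $i<i_*$, let $b^{(i)}$ be the mollification of $b$ at scale $\ell_i$, with an even kernel in a fixed atlas. Put $b^{(-1)}=0$ and $b^{(i_*)}=b$. Then $\|b^{(i)}-b^{(i-1)}\|_{C^k}\le C\ell_*^{-\beta}\ell_i^{2-k}$ for all $k$. In other words,
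$$b=\ell_*^{-\beta}\sum_{i=0}^{i_*}\ell_i^2\,b_i,\qquad b_i\in\BB_{\ell_i}\ \text{ uniformly in }i .$$
By Step 1, the function $\psi^1=Gg-\ell_*^{-\beta}\sum_i\ell_i^2\psi_{b_i}$ satisfies $\|\psi^1\|_*\le C\ve^{-3}$ and
$$L\psi^1\in g+\ve^{\sigma a-\beta}|\log\ve|\,\CC_{\ell_*}+O(\ve^{A-3}\rho).$$
We take $\beta=\sigma a/4$, so that the middle term lies in $\ve^{\sigma a/2}\CC_{\ell_*}$. Applying the construction to that term, and repeating finitely many times, we obtain $\psi$. It belongs to $H^{2s}$, since $\psi$ and $P\psi$ are in $L^2$.
\end{proof}

For a fixed large $R$ we have $pu^{p-1}\le m/4$ where $r\ge R\ve$. Therefore
\be\label{mass}
Q(\phi)+\frac m4\|\phi\|_2^2\le C\int_{r\le R\ve}\phi^2\qquad\text{whenever }\langle L\phi,\phi\rangle\le\frac m2\|\phi\|_2^2 .
\ee

\begin{prop}\label{mourre}
Let $\ve$ be small. If $L\phi=\la\phi$ with $\|\phi\|_2=1$ and $|\la|\le\ve^{N+4}$, then $\langle(\pp_\ve L)\phi,\phi\rangle\ge1$.
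\end{prop}

\begin{proof}
By Lemma \ref{basic}, applied with $V-\la$, the function $\phi$ is smooth in $\Omega$.

\emph{Step 1: a virial identity.} With $F$ as in Proposition \ref{approx}, let
$$Y=\chi(r)(x-\pi x)+Y_1,\qquad Y_1=(\ve\pp_\ve F)\circ F^{-1},\qquad D=\ve\pp_\ve+Y\cdot\nn .$$
Then $D$ is a long derivative. We have $\ve\langle(\pp_\ve L)\phi,\phi\rangle=2sQ(\phi)+\int(\ve\pp_\ve q)\phi^2$. From this we subtract $\int(2Y\cdot\nn\phi+n\phi)(L-\la)\phi=0$. By \eqref{virial},
\be\label{vir2}
\ve\langle(\pp_\ve L)\phi,\phi\rangle=Q_\mm(\phi)+\int q_1\phi^2,
\ee
$$\mm=2s-n+\mm_Y,\qquad q_1=Dq+(q-\la)(\dv Y-n).$$
Both $\mm$ and $q_1$ are bounded.

Put $\delta=\ve^{1/2}$. Where $r\le5\delta$, we have $Y=O(\ve^a)$, and $\nn Y$ is within $O(\ve^a)$ of the projection onto the normal space. We claim that $q_1=O(\ve^a)$ there. Indeed, $D\pi=O(\ve^\gamma)$. The field $(\ve\pp_\ve+Y_1\cdot\nn)(x-\pi x)$ vanishes on $\Sigma$ and has gradient $O(\ve^\gamma)$. So $z=(x-\pi x)/\ve$ satisfies $Dz=O(\ve^\gamma|z|)$, and $DW=O(\ve^\gamma)$. By Lemma \ref{interp}, $D(u-W)=O(\ve^a)$. Thus $|Du|\le C\min\{u,\ve^a\}$, which gives $D(u^{p-1})=O(\ve^a)$ and the claim.

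\emph{Step 2: localization.} Let $\{y_j\}_{j\ge1}$ be a maximal $\delta$-separated subset of $\Sigma$. It has $O(\delta^{-d})$ points. Choose $\chi_j$, $j\ge0$, with $\sum\chi_j^2=1$ and $|\nn^k\chi_j|\le C_k\delta^{-k}$, such that $\chi_0=0$ for $r\le\delta$ and $\chi_j$ is supported in $B_{4\delta}(y_j)$ for $j\ge1$.

We test the equation with $\chi_0^2\phi$. As in \eqref{ims}, $\int\chi_0^2\phi\,P\phi=Q(\chi_0\phi)+O(\ve^s)$. Since $q-\la\ge m/2$ on the support of $\chi_0$, we get $Q(\chi_0\phi)+\|\chi_0\phi\|_2^2\le C\ve^s$. By \eqref{ims}, the right side of \eqref{vir2} is then $\sum_{j\ge1}Q_\mm(\chi_j\phi)+O(\ve^a)$.

Near $y_j$, the submanifold $\Sigma$ is the graph of a function $\varphi_j$ over its tangent plane. We cut it off outside $B_{10\delta}$, so that $|\nn\varphi_j|\le C\delta$ on $\R^d$. For $\xi=(\xi',\xi'')\in\R^d\times\R^n$ set
$$\Xi_j(\xi)=y_j+\big(\ve\xi',\,\ve\xi''+\varphi_j(\ve\xi')\big),\qquad\phi_j=\ve^{N/2}(\chi_j\phi)\circ\Xi_j .$$
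The map $\Xi_j$ has Jacobian $\ve^N$, and $\ve^{-1}\nn\Xi_j=I+O(\delta)$. By \eqref{ims} and \eqref{mass}, $\sum_j\|\phi_j\|_{H^s}^2\le C$. In $Q_\mm(\chi_j\phi)$, the pairs with $|x-\bar x|>\delta$ contribute $O(\ve^s\|\phi_j\|_2^2)$. For the other pairs that contribute,
$$\mm=(N+2s)|e'|^2-d+O(\ve^a).$$
The form with coefficient $(N+2s)|e'|^2-d$ has Fourier multiplier $\zeta'\cdot\nn_{\zeta'}|\zeta|^{2s}$. To see this, apply $\zeta'\cdot\nn_{\zeta'}$ to $|\zeta|^{2s}=c_{N,s}\int(1-\cos\zeta\cdot\xi)|\xi|^{-N-2s}d\xi$, by dilating $\xi'$. Consequently
\be\label{tang}
\ve\langle(\pp_\ve L)\phi,\phi\rangle=2s\,\mathcal T+O(\ve^{a_1}),\qquad\mathcal T=\sum_{j\ge1}\int|\zeta'|^2|\zeta|^{2s-2}|\hat\phi_j|^2d\zeta,
\ee
for some $a_1\in(0,1]$. We now fix $\sigma=a_1/3$.

\emph{Step 3: a lower bound for $\mathcal T$.} By \eqref{mass}, $\sum_j\int_{|\xi''|\le2R}\phi_j^2\ge C^{-1}$. By Rellich's theorem, for every $\eta>0$ there are finitely many $f_i\in C_c^\infty(\R^n)$ with
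$$\int_{B_{2R}}v^2\le\eta\|v\|_{H^s(\R^n)}^2+\sum_i\Big(\int vf_i\Big)^2\quad\text{for all }v\in H^s(\R^n).$$
We fix $\eta$ small. The functions $v_{ij}(\xi')=\int\phi_j(\xi',\xi'')f_i(\xi'')\,d\xi''$ then satisfy
\be\label{vij}
\sum_{i,j}\|v_{ij}\|_2^2\ge C^{-1}.
\ee
Up to a normalizing constant,
$$\hat v_{ij}(\zeta')=\ve^{-N/2}\int\phi\,g,\qquad g=\chi_j\cdot\big(\exp(-\mathrm i\,\zeta'\cdot\xi')f_i(\xi'')\big)\circ\Xi_j^{-1}.$$

Suppose $|\zeta'|\le\ve^\sigma$. Then $\chi_j$ and the exponential are slow at the scale $\ell_*=\ve^{1-\sigma}\le\delta$. On the support of $\chi_j$ we have $\Sigma=\{\xi''=0\}$, so long derivatives map $\xi''$ to slow combinations of its components. Hence $g\in\CC_{\ell_*}$, uniformly in $i$, $j$ and $\zeta'$. With $\psi$ from Lemma \ref{low},
$$\Big|\int\phi\,g\Big|\le|\la|\,\|\psi\|_2+\|L\psi-g\|_2\le C\ve^{N+1}.$$
These frequencies contribute $O(\delta^{-d}\ve^{N+2})=o(1)$ to \eqref{vij}.

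For $|\zeta'|\ge\ve^\sigma$ we have $\int|\zeta'|^{-2}|\zeta|^{2-2s}|\hat f_i(\zeta'')|^2d\zeta''\le C\ve^{-2\sigma}$. The Cauchy--Schwarz inequality gives
$$|\hat v_{ij}(\zeta')|^2\le C\ve^{-2\sigma}\int|\zeta'|^2|\zeta|^{2s-2}|\hat\phi_j|^2d\zeta'' .$$
So \eqref{vij} implies $\mathcal T\ge C^{-1}\ve^{2\sigma}$. Since $2\sigma<a_1\le1$, the proposition follows from \eqref{tang}.
\end{proof}

\begin{prop}\label{gap}
Let $M\ge N+4$ and let $\tau$ be small. For all $\ve\in[\tau,2\tau]$ outside a set of measure at most $C\tau^{M-d}$, the operator $L$ is invertible and
$$\|L^{-1}g\|_*\le C\ve^{-M-N}\|g\|_* .$$
\end{prop}

\begin{proof}
We first count eigenvalues. Cover $\{r\le R\ve\}$ by $O(\ve^{-d})$ disjoint cubes of side $\eta\ve$. If $\phi$ has mean zero on each cube, the fractional Poincar\'e inequality gives $\int_{r\le R\ve}\phi^2\le C\eta^{2s}Q(\phi)$. For a fixed small $\eta$, this is compatible with \eqref{mass} only if $\phi=0$. So $L$ has at most $C\tau^{-d}$ eigenvalues below $m/2$.

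Let $\la_k(\ve)$ be the min-max values of $L$. They are locally Lipschitz in $\ve$. At a point of differentiability with $\la_k<m$, we have $\la_k'=\langle(\pp_\ve L)\phi,\phi\rangle$ for some normalized eigenfunction $\phi$; see \cite{kato}. By Proposition \ref{mourre}, $\la_k'\ge1$ almost everywhere on the set $\{\ve\in[\tau,2\tau]:|\la_k|<\tau^M\}$. Thus $\la_k$ crosses $(-\tau^M,\tau^M)$ at most once, and this set is an interval of length at most $2\tau^M$. Only indices $k\le C\tau^{-d}$ occur. Outside these intervals $\|L^{-1}\|_{L^2\to L^2}\le\tau^{-M}$, and Lemma \ref{basic}(ii) gives the weighted bound.
\end{proof}

\section{The proofs of Theorems 1--3}

We note that $W=w_{V(x)}(r/\ve)+O(\ve)$ when $\ell=1$, because $n+2s>1$. By \eqref{ansatz}, solutions with $\|u_\ve-U\|_*\to0$ therefore satisfy \eqref{layer}.

\begin{proof}[Proof of Theorem \ref{teo1}]
Given an integer $M\ge N+4$, let $A=2(M+N+1)$. Take $u$ from Proposition \ref{approx}, and $\ve$ as in Proposition \ref{gap}. The equation $E(u+\phi)=0$ reads
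$$\phi=L^{-1}\big(\mathsf N(\phi)-E(u)\big),\qquad\mathsf N(\phi)=(u+\phi)^p-u^p-pu^{p-1}\phi .$$
Since $u\asymp\rho$, functions of small norm satisfy
\be\label{quad}
\|\mathsf N(\phi_1)-\mathsf N(\phi_2)\|_*\le C(\|\phi_1\|_*+\|\phi_2\|_*)\|\phi_1-\phi_2\|_* .
\ee
So the right side of the equation is a contraction of the ball $\|\phi\|_*\le\ve^{M+N+1}$. Its fixed point gives a positive solution $u_\ve=u+\phi\in H^{2s}$.

Hence there are numbers $\tau_M\downarrow0$ such that the following holds for $\tau\le\tau_M$. For all $\ve\in[\tau,2\tau]$ outside a set of measure at most $\tau^{M-N}$, there is a solution with
$$\|\Phi_\ve\|_{C^M}\le\ve^{\gamma/2},\qquad\|u_\ve-U\|_*\le\ve^{\gamma/2}.$$
On each small dyadic interval $[\tau,2\tau)$ we use the largest $M$ with $\tau\le\tau_M$, and we let $\mathcal R$ be the union of the excluded sets. Since $M\to\infty$ as $\tau\to0$, the set $\mathcal R$ has the stated measure, and every $C^k$ norm of $\Phi_\ve$ is $O(\ve^{\gamma/2})$. In particular \eqref{ansatz} holds uniformly for the selected submanifolds. The theorem follows after decreasing $\gamma$.
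\end{proof}

\begin{proof}[Proof of Corollary \ref{coro1}]
With $r$ and $\pi$ relative to $K$, and $r_0$ small, define $V$ by
$$\theta\log V=\chi(r)\big(\vec H(\pi x)\cdot(x-\pi x)+\beta r^2\big).$$
On $K$ we have $V=1$ and $\nn^\perp V^\theta=\vec H$, so $K$ is stationary. The operator $\JJ_K-2\beta$ does not depend on $\beta$. Hence $K$ is nondegenerate for large $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo2}]
We take $\ell=1$, $\Sigma=K_\Phi$ with $\Phi\in\bar\Lambda$, and $L=L_U$. All functions are $\Gamma$-invariant. The submanifold $\Sigma$ is a finite union of orbits. Let $\mathcal N_\Sigma$ be its space of invariant normal fields. On it all $C^k$ norms are uniformly equivalent. Consider the problem
\be\label{proj}
L\phi=f+Z(c),\quad c\in\mathcal N_\Sigma,\qquad\int\phi\,Z(b)=0\quad\text{for all }b\in\mathcal N_\Sigma .
\ee
We claim that its solutions satisfy $\|\phi\|_*+\|c\|_\infty\le C\|f\|_*$ for small $\ve$.

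By \eqref{Linner}, $LZ(c)=O(\ve^a\|c\|_\infty)$. Testing \eqref{proj} with $Z(c)$ gives $\|c\|_\infty\le C(\|f\|_*+\ve^a\|\phi\|_*)$. If the claim fails, there is thus a sequence $\ve\to0$ with $\|\phi\|_*=1$ and $\|f\|_*+\|c\|_\infty\to0$. For invariant $g\in\CC$ we have $\mathsf cg\in\mathcal N_\Sigma$, so Proposition \ref{lin} gives
\be\label{weak0}
\int\phi\,g=\int(f+Z(c))\,Gg+O(\ve^{n+a})=o(\ve^n).
\ee
On the other hand, by Lemma \ref{basic}(ii) and (iii), there is a point $y_0+\ve z_0$ with $|z_0|\le C$ such that, after a change of sign, $\phi\ge C^{-1}$ within distance $\ve/C$ of its orbit. In the fiber over $y_0$, take a fixed nonnegative bump of radius $1/C$ centered at $z_0$. Average it over the stabilizer of $y_0$, and extend it by invariance, and by zero over the other orbits, to a symbol $g_0$. Then $\int\phi\,[g_0]\ge C^{-1}\ve^n$. This contradicts \eqref{weak0} and proves the claim.

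Since $L$ is Fredholm of index zero, \eqref{proj} is uniquely solvable. By \eqref{ansatz}, \eqref{quad} and the contraction principle, we find $u=U+\phi$ and $c\in\mathcal N_\Sigma$, continuous in $\Phi$, with
$$E(u)=Z(c),\qquad\|\phi\|_*+\|c\|_\infty\le C\ve^a .$$
Lemma \ref{basic}(iii) gives $\ve|\nn u|\le C\rho$ in the tube, so Lemma \ref{mult} applies. We transport fields $b\in\mathcal N$ to $K_\Phi$ by $y\mapsto y+\Phi(y)$. The linear form
$$b\mapsto-\frac1{c_*\ve}\int_{K_\Phi}\mu\,c\cdot b$$
then converges to $d\varphi(\Phi)$, uniformly on $\bar\Lambda$. By the degree assumption it vanishes at some $\Phi_\ve\in\Lambda$, and $\nn\varphi(\Phi_\ve)\to0$. As $\mathcal N_0$ is small, the normal parts of the transported fields span $\mathcal N_\Sigma$. Hence $c=0$ at $\Phi_\ve$, and $u$ solves \eqref{eq}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro2}]
Take $\Gamma=O(N)$. Around each $R_i$ there are arbitrarily short intervals at whose endpoints $(R^{N-1}V^\theta)'$ has opposite signs. On their product $\nn\varphi$ has degree $\pm1$. We apply Theorem \ref{teo2} and let the intervals shrink slowly as $\ve\to0$.
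\end{proof}

\begin{proof}[Proof of Theorem \ref{teo3}]
Take $\ell=1$ and $\Sigma=K_{\Phi_\ve}$. By \eqref{layer} and Lemma \ref{basic}(iii), $u_\ve$ satisfies the hypotheses of Lemma \ref{variation} with $\eta\to0$. Since $E(u_\ve)=0$, we get $\int_\Sigma\HH_\Sigma\cdot Y\to0$ for every smooth field $Y$ supported in a small ball centered on $K$. Therefore $\HH_K=0$.
\end{proof}

\end{document}
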